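\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\av}{\operatorname*{avg}}
\newcommand{\J}{\mathcal J}

\title[Homogenization under a spectral condition]{Gaussian fluctuations in stochastic homogenization under a spectral condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a stationary Gaussian field on $\R^d$ with spectral measure $\mu$, and consider the uniformly elliptic operator $-\dv A(G)\nabla$. For long-range correlated $G$, the existing theory of the fluctuations of its solutions requires $A$ to be smooth, and its scales are dictated by the decay of the absolute value of the covariance. It gives no limit theorem for the classical Gaussian model of a two-phase material, due to Cahn, in which $A$ is a step function and the covariance is an oscillating Bessel function.

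We replace the decay of correlations by the condition $\mu(B(\xi,r))\le Cr^\alpha$. Under this condition, averages of solutions at scale $L$ fluctuate by $O(L^{-\alpha/2})$, and they are asymptotically Gaussian on that scale. The profile $A$ may be Lipschitz or, when $d\ge3$, of bounded variation. For Cahn's model we obtain the variance asymptotics and a central limit theorem, non-degenerate at every contrast when the phases have unequal volumes. The exponent is twice the one given by the decay of correlations.

\medskip\noindent
{\it Keywords:} stochastic homogenization, Gaussian fields, long memory, level-cut media, large-scale regularity, Wiener chaos.
\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper $d\ge2$, and $G=(G(x))_{x\in\R^d}$ is a real, centered, {\bf stationary} Gaussian field of variance one. Its covariance $K$ and its {\bf spectral measure} $\mu$ are related by
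\[
K(x)=\E[G(0)G(x)]=\int_{\R^d}e^{i\xi\cdot x}\mu(d\xi).
\]
We suppose that $\int|\xi|^5\mu(d\xi)<\infty$, so that $G$ has $C^2$ paths, and that the vector $\nabla G(0)$ is non-degenerate.

A {\bf profile} is a map $A$ from $\R$ to the symmetric $d\times d$ matrices with $\lambda\le A\le1$ for some $\lambda>0$. It defines the random medium $a(x)=A(G(x))$. We always assume one of the following:
\begin{itemize}
\item[(L)] $A$ is Lipschitz;
\item[(BV)] $A$ has bounded variation and $d\ge3$.
\end{itemize}
The main instance of (BV) is the {\bf two-phase profile}
\begin{equation}\label{twophase}
A(t)=\big(a_-\mathbf 1_{\{t\le t_0\}}+a_+\mathbf 1_{\{t>t_0\}}\big)\,\mathrm{Id},\qquad 0<a_-<a_+\le1 .
\end{equation}

Take $f,g\in C_c^\infty(\R^d;\R^d)$ and $L\ge1$, and write $f_L=f(\cdot/L)$, $g_L=g(\cdot/L)$. Let $\nabla u_L,\nabla v_L\in L^2(\R^d)$ solve
\[
-\dv a\nabla u_L=\dv f_L,\qquad -\dv a\nabla v_L=\dv g_L .
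\]
We study the fluctuations, as $L\to\infty$, of the observable
\[
I_L=\int_{\R^d}g_L\cdot\nabla u_L\,dx .
\]

We write $B_r=B(0,r)$, and $\av_B$ for the mean over $B$. The constants $C,c>0$ may change from line to line. They never depend on $L$, and they depend on $A$ only through $\lambda$ and its Lipschitz constant or total variation.

\subsection{Previous results}
The first-order behavior of $I_L$ is given by the homogenization theorem of Kozlov and Papanicolaou--Varadhan, see \cite{JKO}. It applies when $\mu$ has no atom, since $G$ is then ergodic.

\begin{theorem}[\cite{JKO}]\label{thm:hom}
Assume that $\mu$ has no atom. There is a unique stationary, square integrable matrix field $\Phi$ with $\E[\Phi]=\mathrm{Id}$ such that $\Phi e$ is curl-free and $a\Phi e$ is divergence-free for all $e\in\R^d$. Set $\bar a=\E[a\Phi]$, and let $\nabla\bar u\in L^2$ solve $-\dv\bar a\nabla\bar u=\dv f$. Then, for every $M>0$,
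\[
L^{-d}\,\E\int_{B_{ML}}|\nabla u_L(x)-\Phi(x)\nabla\bar u(x/L)|^2dx\to0 .
\]
\end{theorem}

We define $\bar v$ from $g$ in the same way. Fluctuations have been studied in three situations.
\begin{enumerate}
\item In the {\bf short-memory case}, variance bounds go back to Naddaf and Spencer \cite{NS} and Gloria and Otto \cite{GO}. The fluctuations are Gaussian, with variance of order $L^d$; see \cite{GM,AKM,DGO}. The results for media with a finite range of dependence \cite{AKM} cover (\ref{twophase}) when $K$ has compact support.
\item In the {\bf long-memory case} one assumes $|K(x)|\le C|x|^{-\beta}$ with $\beta<d$, and some smoothness of $A$. Large-scale regularity and corrector bounds are proved in \cite{GNO1,GNO2,FO}; see also \cite{AK}. The corresponding variance scale is $L^{2d-\beta}$. Duerinckx, Fischer and Gloria \cite{DFG} prove asymptotic normality of the homogenization commutator, which governs $I_L$, when this scale is attained and $K$ has a decaying convolution root.
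\item The {\bf degenerate case}, in which the variance is much smaller than $L^{2d-\beta}$, is not covered by \cite{DFG}. In dimension one, where solutions are explicit, the limit can then be non-Gaussian \cite{GB}.
\end{enumerate}

\subsection{Motivating examples}
Cahn \cite{Cahn} described spinodal decomposition by a random superposition of plane waves of a single wavelength. This is the {\bf monochromatic field}, for which $\mu$ is the uniform probability on the unit sphere $S^{d-1}$. Cut at a level as in (\ref{twophase}), this field and its band-limited variants \cite{Berk} are standard models of composite and porous materials, whose conductivity has been studied by bounds and simulation \cite{RT}.

Here $K$ oscillates with amplitude $|x|^{-(d-1)/2}$. The model therefore escapes the results above twice: the profile is discontinuous and, as we shall see, the variance is degenerate. In dimension three the scale in (2) is $L^5$, whereas the true order is $L^4$.

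For {\it local} functionals $\int\varphi(G(x))dx$, the effect of oscillations is known. Maini and Nourdin \cite{MN} proved Gaussian fluctuations under a spectral condition, by estimating contractions on the Fourier side. See also \cite{Gass}, and \cite{GPS} for the scaling limits in the monochromatic case. But $I_L$ is not local, and no formula is available for its chaos kernels.

\subsection{Main result}
Our assumption is the {\bf spectral condition}: for some $\alpha\in(0,d]$,
\begin{equation}\label{S}
\mu(B(\xi,r))\le Cr^\alpha\qquad\text{for all }\xi\in\R^d,\ r>0 .
\end{equation}

\begin{theorem}\label{thm:main}
Assume (\ref{S}), and let $A$ satisfy {\rm(L)} or {\rm(BV)}. Set
\[
Y_L=L^{\alpha/2-d}\big(I_L-\E[I_L]\big).
\]
Then $\sup_{L\ge1}\Var(Y_L)<\infty$, and the Wasserstein distance between $Y_L$ and $N(0,\Var(Y_L))$ tends to $0$ as $L\to\infty$.
\end{theorem}

Since $\mu(B(\xi,r))\le Cr^d\int_{B_{1/r}}|K|$, condition (\ref{S}) holds with $\alpha=d$ if $K$ is integrable, and with $\alpha=\beta$ in situation (2). It is much weaker than these assumptions. It holds with $\alpha=d$ for every bounded spectral density, and with $\alpha=d-1$ for the monochromatic field. It also holds for a product of centered middle-third Cantor measures, for which $K$ does not even tend to zero.

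The next result identifies the limit for Cahn's model. It also shows that the normalization in Theorem \ref{thm:main} cannot be improved.

\begin{theorem}\label{thm:cahn}
{\rm(i)} Let $G$ be the monochromatic field and let $A$ satisfy {\rm(L)} or {\rm(BV)}. There is $Q\in L^2(\mu;\mathbb C^{d\times d})$, independent of $f$ and $g$, such that $L^{-d-1}\Var(I_L)$ converges to
\[
\sigma^2=\frac{(2\pi)^{d-1}}{2|S^{d-1}|}\int_{S^{d-1}}\int_{\theta^\perp}\Big|\int_\R(\nabla\bar v\cdot Q(\theta)\nabla\bar u)(y+t\theta)\,dt\Big|^2dy\,\mu(d\theta),
\]
and $L^{-(d+1)/2}(I_L-\E[I_L])\overset{\rm law}{\to}N(0,\sigma^2)$.

{\rm(ii)} Let $d\ge3$, let $A$ be given by (\ref{twophase}), and let $f=g$ with $\dv f\not\equiv0$. If $G$ is monochromatic and $t_0\ne0$, then $\sigma^2>0$. If instead $\mu$ satisfies (\ref{S}) and $\liminf_{r\to0}r^{-\alpha}\mu(B_r)>0$, then $\liminf_{L\to\infty}\Var(Y_L)>0$ for every $t_0$.
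\end{theorem}

In part (i) the randomness is thus carried by straight lines: $\sigma^2$ is the variance of a white noise integral over the space of lines.

\subsection{Possible extensions}
Two cases are left open. We do not treat discontinuous profiles in the plane, where the argument of Lemma \ref{lem:OU} does not give an integrable singularity. Nor do we decide whether $\sigma^2>0$ for the balanced cut $t_0=0$. It would also be interesting to have a rate of convergence in Theorem \ref{thm:main}.

\subsection{Plan of the paper}
Section \ref{sec:prelim} collects some tools. The proof of Theorem \ref{thm:main} then has three parts.
\begin{enumerate}
\item In Section \ref{sec:reg} we derive large-scale regularity from (\ref{S}) and Gaussian isoperimetry. The estimate is uniform over Cameron--Martin shifts of $G$.
\item In Section \ref{sec:var} we bound the variance. The uniformity just mentioned allows us to separate the solution from the singular factor $A'(G(x))$.
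\item In Section \ref{sec:clt} we replace each chaos of $I_L$ by a local functional and prove asymptotic normality.
\end{enumerate}
Theorem \ref{thm:cahn} is proved in Section \ref{sec:ex}.

\section{Preliminaries for the proof of Theorem \ref{thm:main}}\label{sec:prelim}

\subsection{Gaussian calculus}
We refer to \cite{NP} for the facts on Malliavin calculus used here. Write $G(x)=W(e_x)$, where $W$ is an isonormal process over a Hilbert space $H$ in which the $e_x$ span a dense subspace. We identify $h\in H$ with the function $h(x)=\langle h,e_x\rangle$, whose $C^2$ norm is at most $C\|h\|$.

Let $F_q$ be the projection of $F$ on the $q$th Wiener chaos, $D$ the Malliavin derivative, and $P_s$ the Ornstein--Uhlenbeck semigroup. Then $DP_s=e^{-s}P_sD$ and, for $t\in(0,\infty]$,
\begin{equation}\label{OU}
\sum_{q\ge1}(1-e^{-2qt})\|F_q\|_2^2=2\int_0^t\E\|DP_sF\|^2ds .
\end{equation}
By H\"older's inequality,
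\begin{equation}\label{interp}
\|F_q\|_2\le e^q\|P_1F\|_2\le e^q\|F\|_1^{1/3}\|P_1F\|_4^{2/3}.
\end{equation}

We use two classical theorems. The first is {\bf Borell's inequality} \cite{Borell}: if a set of paths $\mathcal A$ has probability at least $1/4$, then, outside an event of probability $Ce^{-t^2/4}$, one has $G=G'+h$ with $G'\in\mathcal A$ and $\|h\|\le t$.

The second is the {\bf fourth moment theorem} of Nualart, Peccati and Tudor \cite[Theorems 5.2.7 and 6.2.3]{NP}. Consider finitely many sequences of multiple integrals of distinct orders. If their variances converge and all non-trivial self-contractions of their kernels tend to zero, then they converge jointly to independent Gaussian variables.

\subsection{The spectral condition as an $L^2$ estimate}
Estimates of the following type are due to Agmon and H\"ormander \cite{AH} for spheres and to Strichartz \cite{Str} in general. We set $\widehat F(\xi)=\int F(x)e^{-i\xi\cdot x}dx$.

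\begin{lemma}\label{lem:trace}
Let $\nu$ be a probability measure satisfying (\ref{S}). If $F\in L^2(\R^d)$ is supported in $B_R$, then
\[
\int|\widehat F|^2d\nu\le CR^{d-\alpha}\int|F|^2 .
\]
In particular, if $\mu$ satisfies (\ref{S}), then
\begin{equation}\label{CM}
\av_{B_R}h^2\le CR^{-\alpha}\|h\|^2\qquad\text{for all }h\in H.
\end{equation}
\end{lemma}
\begin{proof}
Let $\chi\in C_c^\infty$ equal $1$ on $B_1$, and let $\chi_R=\chi(\cdot/R)$. Since $F=F\chi_R$, the Cauchy--Schwarz inequality gives $|\widehat F|^2\le C|\widehat F|^2*|\widehat{\chi_R}|$. By (\ref{S}) and the rapid decay of $\widehat\chi$, we have $|\widehat{\chi_R}|*\nu\le CR^{d-\alpha}$. Plancherel's theorem yields the first claim. As $\|\int F(x)e_xdx\|^2=\int|\widehat F|^2d\mu$, the second follows by duality.
\end{proof}

Put $\omega_L(x)=1+|x|/L$ and $\kappa=d-\alpha/2$. For a random function $F$, set
\[
\J_L(F)=L^{\alpha/2-d}\int_{\R^d}F(x)e_x\,dx .
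\]
Apply Lemma \ref{lem:trace} on $B_L$ and on the dyadic annuli around it, and sum using $\kappa>d-\alpha$. This gives
\begin{equation}\label{key}
\E\|\J_L(F)\|^2\le CL^{-d}\int_{\R^d}\|F(x)\|_2^2\,\omega_L(x)^\kappa dx .
\end{equation}
Since $\kappa<d$, the right-hand side is bounded when $\|F(x)\|_2\le C\omega_L(x)^{-d}$.

\subsection{A local gradient estimate}
We freely use the estimates of Caccioppoli, De Giorgi--Nash and Schauder \cite{GT}, and that of Meyers \cite{Meyers}. Let $\gamma\in(0,\frac12)$ be an admissible De Giorgi--Nash exponent.

We also need the {\bf laminate estimate} \cite{Dong}. Let $\dv(b\nabla w+F)=0$ in $B_1$, where $F$ is Lipschitz and $b$ is uniformly elliptic, measurable in $y_1$ and Lipschitz in $(y_2,\dots,y_d)$. Then
\[
\|\nabla w\|_{L^\infty(B_{1/2})}\le C\big(\|\nabla w\|_{L^2(B_1)}+\|\nabla F\|_\infty\big),
\]
where $C$ depends only on $d$, the ellipticity and that Lipschitz constant of $b$.

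Define the stationary fields
\[
N(x)=1+\sup_{B(x,1)}\big(|\nabla G|+|\nabla^2G|\big),\qquad
J(x)=\begin{cases}1&\text{under (L)},\\ \min(1,|\nabla G(x)|)^{\gamma-1}&\text{under (BV)}.\end{cases}
\]

\begin{lemma}\label{lem:local}
Assume in addition that $A$ is smooth. If $\dv(a\nabla w+F)=0$ in $B(x,1)$, then
\[
|\nabla w(x)|\le CN(x)J(x)\big(\|\nabla w\|_{L^2(B(x,1))}+\|\nabla F\|_\infty\big).
\]
\end{lemma}
\begin{proof}
We may take $x=0$ and $F(0)=0$, and normalize the last bracket to $1$. The De Giorgi--Nash and Caccioppoli estimates give $\av_{B_r}|\nabla w|^2\le Cr^{2\gamma-2}$ for $r\le1$. Under (L), we conclude by the Schauder estimate in $B_r$ with $r=1/N(0)$.

Under (BV), rotate the axes so that $\nabla G(0)=pe_1$ with $p>0$, and take $r=c\min(1,p)/N(0)$. On $B_r$, the map
\[
y(x)=\big((G(x)-G(0))/p,\ x_2,\dots,x_d\big)
\]
satisfies $|\nabla y-\mathrm{Id}|\le c$ and $|\nabla^2y|\le c/r$. In the coordinates $y$ the coefficient matrix is
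\[
(\det\nabla y)^{-1}\,\nabla y\,A(G(0)+py_1)\,(\nabla y)^T ,
\]
which is $C/r$-Lipschitz in $(y_2,\dots,y_d)$. The transformed source term is $C$-Lipschitz. The laminate estimate at scale $r$ gives $|\nabla w(0)|\le Cr^{\gamma-1}$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: large-scale regularity}\label{sec:reg}

We call $w$ {\bf $a$-harmonic} if $\dv a\nabla w=0$. Let $Z_0(G)\in[1,\infty]$ be the least constant such that
\begin{equation}\label{MV}
\|\nabla w\|_{L^2(B_1)}\le Z_0(G)\Big(\av_{B_R}|\nabla w|^2\Big)^{1/2}
\end{equation}
for every $R\ge1$ and every $A(G)$-harmonic function $w$ in $B_R$. The next proposition extends the mean-value property of \cite{GNO1} to our setting. Its proof does not use the restriction $d\ge3$ in (BV).

\begin{proposition}\label{prop:reg}
Assume (\ref{S}). There is $m<\infty$ such that, for every $p<\infty$,
\[
\E\Big[\sup_{h\in H}\big((1+\|h\|)^{-m}Z_0(G+h)\big)^p\Big]\le C_p .
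\]
\end{proposition}

\begin{proof}
We show that the resolvent is close to its expectation, which is a convolution operator. Let $\ell$ be large and $\rho=\ell^{\beta}$, where $\beta\le\alpha/(16d)$ will be chosen in Step 3. Write $a^\ell=a(\ell\,\cdot)$. Fix an even probability density $\eta\in C_c^\infty(B_1)$, and let $U_x\in H^1(\R^d)$ solve
\[
U_x-\dv a^\ell\nabla U_x=\eta(\cdot-x).
\]

\medskip
{\it Step 1: Stability.} By the classical elliptic estimates, $(x,y)\mapsto U_x(y)$ is uniformly H\"older continuous and, for some $p_0>2$,
\begin{equation}\label{exp}
|U_x(y)|+\|\nabla U_x\|_{L^{p_0}(B(y,1))}\le Ce^{-c|x-y|}.
\end{equation}
Let $\tilde U_x$ correspond to a second medium $\tilde a$. The energy estimate gives $\|U_x-\tilde U_x\|_{L^2}\le C\|(a^\ell-\tilde a^\ell)\nabla U_x\|_{L^2}$. We apply H\"older's inequality and (\ref{exp}), and then interpolate with the uniform H\"older bound. For $x\in B_{4\rho}$ we get
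\begin{equation}\label{stab}
\|U_x-\tilde U_x\|_\infty\le C\Big(\rho^d\av_{B_{8\rho\ell}}|a-\tilde a|\Big)^{c}+Ce^{-c\rho}.
\end{equation}

\medskip
{\it Step 2: Concentration.} By stationarity, $\E[U_x(y)]=k(y-x)$ for some function $k$. Put $t=\ell^{\alpha/4}$. We claim that, outside an event of probability $Ce^{-t^2/8}$,
\begin{equation}\label{conc}
|U_x(y)-k(y-x)|\le C\ell^{-c_1}\qquad\text{for all }x,y\in B_{4\rho},
\end{equation}
simultaneously for all the media $A(G+h)$ with $\|h\|\le t$. Here $c_1>0$ does not depend on $\beta$.

Let $\delta=\ell^{-\alpha/8}$, and let $o_\delta(s)$ be the oscillation of $A$ on $[s-\delta,s+\delta]$. Under (L) or (BV), $\E[o_\delta(G(0))]\le C\delta$. Hence, for a suitable $C$, the set
\[
\mathcal G=\Big\{\av_{B_{8\rho\ell}}o_\delta(G)\le C\delta\Big\}
\]
has probability at least $3/4$. If $G'\in\mathcal G$ and $\|h'\|\le2t$, then (\ref{CM}) gives
\[
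\av_{B_{8\rho\ell}}|A(G'+h')-A(G')|\le C\delta+C\delta^{-2}\ell^{-\alpha}t^2\le C\delta .
\]
By (\ref{stab}), replacing $G'$ by $G'+h'$ changes $U_x(y)$ by at most $C\ell^{-c_1}$.

Fix $x,y\in B_{4\rho}$, and let $M$ be a median of $U_x(y)$. The sets $\mathcal G\cap\{U_x(y)\le M\}$ and $\mathcal G\cap\{U_x(y)\ge M\}$ both have probability at least $1/4$. Apply Borell's inequality to each. Outside an event of probability $Ce^{-t^2/4}$, we obtain $|U_x(y)-M|\le C\ell^{-c_1}$ for all the media $A(G+h)$ with $\|h\|\le t$. Since $U_x(y)$ is bounded, we may replace $M$ by $k(y-x)$. A union bound over a grid of mesh $\ell^{-C}$, together with H\"older continuity, proves the claim.

\medskip
{\it Step 3: Harmonic approximation.} The operator $\E[(1-\dv a^\ell\nabla)^{-1}]$ is real, self-adjoint and translation invariant. So it is an even Fourier multiplier, and by ellipticity its symbol lies between $(1+|\xi|^2)^{-1}$ and $(1+\lambda|\xi|^2)^{-1}$. Near $0$ the symbol equals $\widehat k/\widehat\eta$, which is smooth. Therefore
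\[
\widehat k(\xi)-\widehat\eta(\xi)=-\xi\cdot b\xi+O(|\xi|^4)
\]
for a constant symmetric matrix $b$ with $\lambda\le b\le1$. By Taylor's formula and (\ref{exp}), every smooth bounded $\varphi$ satisfies
\begin{equation}\label{taylor}
|(k-\eta)*\varphi-\dv b\nabla\varphi|\le C\|\nabla^3\varphi\|_\infty .
\end{equation}

Suppose that (\ref{conc}) holds for a medium $a$. Let $w$ be $a^\ell$-harmonic in $B_{4\rho}$, with $|w|\le1$. Let $\chi$ be a cutoff equal to $1$ on $B_{3\rho}$ and supported in $B_{7\rho/2}$. Test the equation for $U_x$ with $\chi w$ and the equation for $w$ with $\chi U_x$, and subtract. For $x\in B_{2\rho}$ we find
\[
\eta*w(x)=\int\chi wU_x+\int a^\ell\nabla\chi\cdot(w\nabla U_x-U_x\nabla w).
\]
The last integral is $O(e^{-c\rho})$, by (\ref{exp}) and Caccioppoli's inequality. Hence $|(k-\eta)*(\chi w)|\le C\rho^d\ell^{-c_1}$ on $B_{2\rho}$.

Let $\varphi$ be the mollification of $\chi w$ at scale $\rho^{3/4}$, and fix $\beta$ so small that $\rho^d\ell^{-c_1}\le\rho^{-9/4}$. Then (\ref{taylor}) gives $|\dv b\nabla\varphi|\le C\rho^{-9/4}$ on $B_\rho$. By the maximum principle, $\varphi$ is within $C\rho^{-1/4}$ of a $b$-harmonic function on $B_\rho$. Moreover $|w-\varphi|\le C\rho^{-\gamma/4}$ on $B_\rho$, by the De Giorgi--Nash estimate.

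We return to the original scale, with $R=4\rho\ell$. We have found $c_2>0$ such that the following holds outside an event of probability $C\exp(-cR^{c_2})$:
\begin{quote}
$(*_R)$ If $\|h\|\le cR^{c_2}$ and $w$ is $A(G+h)$-harmonic in $B_R$, then on $B_{R/4}$ the function $w$ is within $CR^{-c_2}\osc_{B_R}w$ of a $b$-harmonic function.
\end{quote}
The matrix $b$ depends on $R$, which does no harm below.

\medskip
{\it Step 4: Iteration.} We conclude by the method of Avellaneda and Lin \cite{AL}, in the form given by Armstrong and Smart \cite{AS}. Let $R\,\mathcal E(R)$ be the uniform distance on $B_R$ from $w$ to the affine functions, and let $p(R)$ be the slope of a best approximation. Combine $(*_R)$ with the interior $C^2$ estimate for $b$-harmonic functions. For a small fixed $\vartheta$ this gives
\begin{align*}
\mathcal E(\vartheta R)&\le\tfrac12\mathcal E(R)+CR^{-c_2}\big(\mathcal E(R)+|p(R)|\big),\\
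|p(\vartheta R)-p(R)|&\le C\mathcal E(R).
\end{align*}

Let $X\ge1$ be the largest radius of the form $\vartheta^{-j}$ at which $(*_R)$ fails, with $X=1$ if there is none. It has moments of all orders. Put $r_0=C'(X+\|h\|^{1/c_2})$, and sum the two inequalities over the radii $\vartheta^{-j}\in[r_0,R]$. The maximum $S$ of $\mathcal E+|p|$ over these radii satisfies
\[
S\le CR^{-1}\osc_{B_R}w+Cr_0^{-c_2}S .
\]
For $C'$ large the last term is absorbed. Hence $\osc_{B_{r_0}}w\le C(r_0/R)\osc_{B_R}w$ whenever $R\ge r_0$. We apply this with $R/2$ in place of $R$, and use Caccioppoli's inequality in $B_{r_0}$ and the De Giorgi--Nash and Poincar\'e inequalities in $B_R$. We obtain (\ref{MV}) with the constant $Cr_0^{d/2}$ when $R\ge2r_0$. For $R<2r_0$ this bound is trivial. Thus $Z_0(G+h)\le Cr_0^{d/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: the variance bound}\label{sec:var}

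Let $A^n$ be the mollification of $A$ at scale $1/n$. It satisfies (L) or (BV) with the same constants as $A$. We mark the associated objects by a superscript $n$. Since $a^n\to a$ almost everywhere, the energy estimate and dominated convergence show that, for fixed $L$,
\begin{equation}\label{approx}
\nabla u^n_L\to\nabla u_L\ \text{ in }L^2(\Omega\times\R^d),\qquad\Phi^n(0)\to\Phi(0)\ \text{ in }L^2(\Omega).
\end{equation}
The same holds for $\nabla v_L^n$, and $Y^n_L\to Y_L$ in $L^2(\Omega)$. In the next two lemmas the profile is $A^n$ and we drop the superscript. All bounds are uniform in $n$.

The functional $I_L$ is Lipschitz along $H$. Differentiating the equation for $u_L$ and testing with $v_L$, we find
\begin{equation}\label{DY}
DY_L=\J_L(\psi_L),\qquad\psi_L=\nabla v_L\cdot A'(G)\nabla u_L .
\end{equation}
The stationary counterpart of $\psi_L$ is the matrix field $\Psi=\Phi^TA'(G)\Phi$. Both will be dominated by
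\[
\Lambda=Z^2J^2|A'(G)|,\qquad\text{where }Z(x)=N(x)Z_0(G(x+\cdot)).
\]

\begin{lemma}\label{lem:point}
We have $|\Phi|\le CZJ$ and $|\nabla u_L|+|\nabla v_L|\le CZJ\omega_L^{-d/2}$. Consequently $|\Psi|\le C\Lambda$ and $|\psi_L|\le C\Lambda\omega_L^{-d}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:local}, it is enough to bound $L^2(B(x,1))$ norms in terms of $Z_0=Z_0(G(x+\cdot))$. For $\Phi$, let $R\to\infty$ in (\ref{MV}) and use the ergodic theorem.

We have $\|\nabla u_L\|_{L^2}\le CL^{d/2}$. If $|x|/L$ is large, then $u_L$ is $a$-harmonic in $B(x,|x|/2)$, and (\ref{MV}) gives the bound $CZ_0(L/|x|)^{d/2}$.

For any $x$, split $(f_L-f_L(x))\mathbf 1_{B(x,L)}$ into its restrictions to $B(x,1)$ and to the annuli $2^{j-1}\le|\cdot-x|<2^j$. The $j$th piece has $L^2$ norm at most $C2^{jd/2}2^j/L$. By the energy estimate and (\ref{MV}), it contributes at most $CZ_02^j/L$ to $\|\nabla u_L\|_{L^2(B(x,1))}$. What remains of $f_L$ is constant in $B(x,L)$ and has norm at most $CL^{d/2}$, so it contributes at most $CZ_0$. Summing over $2^j\le2L$ completes the proof for $u_L$, and $v_L$ is treated in the same way.
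\end{proof}

For the two-phase profile, $\Lambda$ is not bounded in $L^2$ as $n\to\infty$. The next lemma says that it becomes so after smoothing, at an integrable cost.

\begin{lemma}\label{lem:OU}
For $0<s\le1$, we have $\|P_s\Lambda(0)\|_2^2\le Cs^{\gamma-1}$. Moreover
\[
\|P_1\Lambda(0)\|_4\le C\qquad\text{and}\qquad\E[\Lambda(0)Z(0)J(0)]\le C .
\]
\end{lemma}
\begin{proof}
We view $Z=Z(0)$ as a function of $G$. By Proposition \ref{prop:reg} and the Gaussian tails of $N$, there is $m$ such that
\[
Z^*(G)=\sup_{h\in H}(1+\|h\|)^{-m}Z(G+h)
\]
has moments of all orders. This settles the case (L).

Assume (BV), and let $\zeta_0=G(0)$, $\zeta_1=\nabla G(0)$. By Gaussian regression, $G=G^\perp+h_\zeta$, where $G^\perp$, $\zeta_0$, $\zeta_1$ are independent and $\|h_\zeta\|\le C(|\zeta_0|+|\zeta_1|)$. The variable $Z^*(G^\perp)$ has moments of all orders, since it is at most $(1+\|h_\zeta\|)^mZ^*(G)$. Furthermore,
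\begin{equation}\label{factor}
\Lambda(0)\le C\,Z^*(G^\perp)^2\cdot(1+|\zeta_0|)^{2m}|A'(\zeta_0)|\cdot(1+|\zeta_1|)^{2m}\big(1+F(\zeta_1)\big),
\end{equation}
where $F(y)=|y|^{2\gamma-2}\mathbf 1_{\{|y|\le1\}}$. By Mehler's formula, $P_s$ preserves positivity and acts separately on the three factors.

Let $\zeta$ be $\zeta_0$ or $\zeta_1$, of dimension $d'$, and let $\varphi\ge0$ be a function on $\R^{d'}$. Mehler's formula also gives
\[
P_s\big[(1+|\zeta|)^{2m}\varphi(\zeta)\big]\le C(1+|\zeta|)^{2m}(\varphi*p_s)(e^{-s}\zeta),
\]
where $p_s$ is a Gaussian density with covariance $Cs\,\mathrm{Id}$. The polynomial weight is absorbed by the density of $\zeta$. So, by Young's inequality, for $1\le p\le2$,
\[
\big\|P_s\big[(1+|\zeta|)^{2m}\varphi(\zeta)\big]\big\|_2\le Cs^{-\frac{d'}2(\frac1p-\frac12)}\|\varphi\|_{L^p(\R^{d'})}.
\]
For $\varphi=|A'|$ and $p=1$, this bound is $Cs^{-1/4}$. For $\varphi=F$ we take $1/p=\max(1/2,(2-\gamma)/d)$. Then $F\in L^p$ and, because $d\ge3$, the bound is at most $Cs^{-1/4+\gamma/2}$. Multiplying proves the first assertion.

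For $s=1$, the smoothed finite-dimensional factors grow at most polynomially, which gives the second assertion. The third follows from a factorization like (\ref{factor}), since $|y|^{3\gamma-3}$ is locally integrable in $\R^d$.
\end{proof}

From (\ref{key}), (\ref{DY}) and the last two lemmas we get
\[
\E\|DP_sY^n_L\|^2=e^{-2s}\,\E\|\J_L(P_s\psi_L^n)\|^2\le Ce^{-2s}(1+s^{\gamma-1}),\qquad s>0 .
\]
We insert this in (\ref{OU}), with $t=\infty$ and with $t=1/q_0$, and let $n\to\infty$. Writing $Y_{L,q}$ for the $q$th chaos component of $Y_L$, we obtain
\begin{equation}\label{tail}
\Var(Y_L)\le C,\qquad\sum_{q>q_0}\|Y_{L,q}\|_2^2\le Cq_0^{-\gamma}\qquad(L\ge1,\ q_0\ge1).
\end{equation}
This proves the first part of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:main}: asymptotic normality}\label{sec:clt}

We first replace the derivative of $Y_L$ by a modulated stationary field. Related uses of orthogonal expansions for non-local functionals appear in \cite{Ros} for electrical networks and in \cite{MM} for cluster counts.

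Let $\Theta=\nabla\bar v\otimes\nabla\bar u$ and $\Theta_L=\Theta(\cdot/L)$, and write $\Theta:B=\nabla\bar v\cdot B\nabla\bar u$ for a matrix $B$. The fields $\nabla\bar u$ and $\nabla\bar v$ are Lipschitz and are $O(|x|^{-d})$ at infinity.

By (\ref{interp}) and Lemmas \ref{lem:point} and \ref{lem:OU}, each chaos component $\Psi^n(0)_q$ is bounded in $L^2$. We pass to a subsequence in $n$ along which it converges weakly for every $q\ge0$. We denote the limit by $\Psi_q(0)$, and its stationary extension by $\Psi_q$.

\begin{proposition}[Reduction to local functionals]\label{prop:red}
For every $q\ge0$, as $L\to\infty$,
\[
\E\|DY_{L,q+1}-\J_L(\Theta_L:\Psi_q)\|^2\to0 .
\]
\end{proposition}
\begin{proof}
{\it Step 1: Reduction to an $L^1$ estimate.} Let $\Delta^n_L=\psi^n_L-\Theta_L:\Psi^n$. By (\ref{DY}), (\ref{key}) and weak lower semicontinuity, the quantity in the statement is at most
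\[
C\liminf_{n\to\infty}L^{-d}\int\|\Delta_L^n(x)_q\|_2^2\,\omega_L(x)^\kappa dx .
\]
We have $|\Delta^n_L|\le C\Lambda^n\omega_L^{-d}$. By (\ref{interp}) and Lemma \ref{lem:OU}, it follows that
\[
\|\Delta_L^n(x)_q\|_2\le C\min\big(\omega_L(x)^{-d},\,\|\Delta^n_L(x)\|_1^{1/3}\big).
\]
The first bound makes the contribution of $|x|>ML$ uniformly small when $M$ is large. By the second, it suffices to prove that, for each $M$,
\begin{equation}\label{L1}
\lim_{L\to\infty}\limsup_{n\to\infty}L^{-d}\,\E\int_{B_{ML}}|\Delta^n_L|=0 .
\end{equation}

\medskip
{\it Step 2: Proof of (\ref{L1}).} For $T>1$, let $E_T=\{x:Z^n(x)J(x)\le T\}$. By the last assertion of Lemma \ref{lem:OU}, the complement of $E_T$ contributes at most $CM^d/T$.

For fixed $x$, the field $\nabla u_L^n-\Phi^n\nabla\bar u(x/L)$ is the gradient of a solution of $\dv(a^n\nabla w+f_L)=0$. We apply Lemma \ref{lem:local} to it and to its analogue for $v_L^n$. If $x\in E_T$ lies in the ball $B(z,1)$, this gives
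\[
|\Delta_L^n(x)|\le CT^2|(A^n)'(G(x))|\,\varepsilon^n_L(z),
\]
where, with all norms taken in $L^2(B(z,2))$,
\[
\varepsilon^n_L(z)=\|\nabla u^n_L-\Phi^n\nabla\bar u(\cdot/L)\|+\|\nabla v^n_L-\Phi^n\nabla\bar v(\cdot/L)\|+\frac{1+\|\Phi^n\|}L .
\]

Next, we claim that $\int_{E_T\cap B(z,1)}|(A^n)'(G)|\le C_T$. This is clear under (L). Under (BV), we have $N\le T$ and $|\nabla G|\ge c_T$ on $E_T$. So $E_T\cap B(z,1)$ is covered by $C_T$ balls, on each of which some directional derivative of $G$ is at least $c_T/2$. On each ball we change variables in that direction and use $\|(A^n)'\|_{L^1}\le C$.

Integrating over $z$, we see that $E_T$ contributes at most
\[
C_T\,L^{-d}\int_{B_{ML+1}}\E[\varepsilon^n_L(z)]\,dz .
\]
This tends to $0$ when $n\to\infty$ and then $L\to\infty$, by (\ref{approx}) and Theorem \ref{thm:hom}. Letting $T\to\infty$ proves (\ref{L1}).
\end{proof}

It remains to estimate the contractions of local functionals. As in \cite{MN}, this is done on the Fourier side, so that the oscillations of $K$ are retained. We call {\bf elementary} a family of kernels of the form
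\[
k_L=L^{\alpha/2-d}\int\varphi(x/L)\,e_{x+z_1}\otimes\dots\otimes e_{x+z_q}\,dx,
\]
with $\varphi\in C_c^\infty(\R^d)$ and $z_1,\dots,z_q\in\R^d$ fixed.

\begin{lemma}\label{lem:contr}
Let $k_L$ and $k'_L$ be elementary of order $q\ge2$, and let $1\le r\le q-1$. Then $\|k_L\otimes_rk'_L\|^2=O(L^{-\alpha})$.
\end{lemma}
\begin{proof}
The squared norm is
\begin{multline*}
L^{2\alpha-4d}\int K_1(x_1-x_2)K_2(x_2-x_3)K_3(x_3-x_4)K_4(x_4-x_1)\\
\times\prod_{i=1}^4\varphi_i(x_i/L)\,dx_i ,
\end{multline*}
where each $\varphi_i$ is bounded and supported in some ball $B_M$, and each $K_i$ is a product of $j\in\{r,q-r\}$ translates of $K$. Such a product is the Fourier transform of a complex measure dominated by $\mu^{*j}$, and $\mu^{*j}$ satisfies (\ref{S}).

By Lemma \ref{lem:trace}, convolution by $K_i$ has norm $O(L^{d-\alpha})$ on $L^2(B_{ML})$. Its squared Hilbert--Schmidt norm is $O(L^{2d-\alpha})$, by $|K|\le1$ and (\ref{CM}) applied to a translate of $K$. The integral is the trace of a product of these four operators and bounded multipliers. We bound two of them in operator norm and two in Hilbert--Schmidt norm. The result is $O(L^{2\alpha-4d}L^{2d-2\alpha}L^{2d-\alpha})=O(L^{-\alpha})$.
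\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $q\ge2$ and $\varepsilon>0$. We approximate the entries of $\Psi_{q-1}(0)$ in $L^2$ by linear combinations of Wick products ${:}G(z_1)\cdots G(z_{q-1}){:}$. We also approximate $\Theta$ in $L^2((1+|x|)^\kappa dx)$ by a smooth field with compact support. By (\ref{key}), the resulting error in $\J_L(\Theta_L:\Psi_{q-1})$ is small uniformly in $L$.

Now apply the Skorokhod integral, which is bounded on each fixed chaos and maps $DY_{L,q}$ to $qY_{L,q}$. By Proposition \ref{prop:red}, for large $L$ the variable $Y_{L,q}$ is within $\varepsilon$, in $L^2$, of the multiple integral of a fixed finite sum of elementary kernels. The symmetrization of this sum is again such a sum. By Lemma \ref{lem:contr}, and since $\varepsilon$ is arbitrary, all non-trivial contractions of the kernel of $Y_{L,q}$ tend to $0$.

Any sequence $L\to\infty$ has a subsequence along which $\|Y_{L,q}\|_2^2$ converges to some $\sigma_q^2$ for every $q$. By the fourth moment theorem and (\ref{tail}), along this subsequence
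\[
\Var(Y_L)\to\sum_q\sigma_q^2\qquad\text{and}\qquad Y_L\overset{\rm law}{\to}N\Big(0,\sum_q\sigma_q^2\Big).
\]
As $Y_L$ is bounded in $L^2$, the convergence also holds in Wasserstein distance. The theorem follows.
\end{proof}

\section{An application to Cahn's model: proof of Theorem \ref{thm:cahn}}\label{sec:ex}

\begin{proof}[Proof of {\rm(i)}]
Here $\alpha=d-1$. By Theorem \ref{thm:main} and (\ref{tail}), it is enough to find the limit of $\Var(Y_{L,q+1})$ for each $q\ge0$. By Proposition \ref{prop:red},
\[
(q+1)\Var(Y_{L,q+1})=\E\|\J_L(\Theta_L:\Psi_q)\|^2+o(1).
\]
In computing the right-hand side we may assume that $\Theta\in C_c^\infty$. Indeed, (\ref{key}) controls the error by the norm of $L^2((1+|x|)^\kappa dx)$, and the formula for $\sigma^2$ is continuous in the same norm because $\kappa>1$.

For $\varphi\in C_c^\infty(\R^d)$, set
\[
\tau_L^\varphi(\theta)=L^{d-1}\int|\widehat\varphi(L(\xi-\theta))|^2\mu(d\xi).
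\]
By (\ref{S}), this is bounded uniformly in $L$ and $\theta$. It tends to $0$ if $|\theta|\ne1$. If $|\theta|=1$, it tends to
\[
\frac1{|S^{d-1}|}\int_{\theta^\perp}|\widehat\varphi|^2=\frac{(2\pi)^{d-1}}{|S^{d-1}|}\int_{\theta^\perp}\Big|\int_\R\varphi(y+t\theta)\,dt\Big|^2dy .
\]
If $F$ is a stationary scalar field with spectral measure $\nu$, then
\[
\E\|\J_L(\varphi(\cdot/L)F)\|^2=\int\tau_L^\varphi\,d\nu .
\]

When $F$ lies in the $q$th chaos, $\nu$ is absolutely continuous with respect to $\mu^{*q}$, where $\mu^{*0}=\delta_0$. For $q\ne1$ we have $\mu^{*q}(S^{d-1})=0$, because $\mu$ has no atom and gives no mass to a non-trivial translate of the sphere. By dominated convergence, $\Var(Y_{L,q+1})\to0$ for all $q\ne1$.

For $q=1$, use the spectral representation $G(x)=\int e^{i\theta\cdot x}\widehat W(d\theta)$. There is $Q\in L^2(\mu;\mathbb C^{d\times d})$ with $\Psi_1(x)=\int e^{i\theta\cdot x}Q(\theta)\widehat W(d\theta)$. Hence
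\[
\E\|\J_L(\Theta_L:\Psi_1)\|^2=\int\tau_L^{\Theta:Q(\theta)}(\theta)\,\mu(d\theta)\to2\sigma^2,
\]
again by dominated convergence.
\end{proof}

Part (ii) rests on the following lemma.

\begin{lemma}\label{lem:pos}
For the two-phase profile, the deterministic matrix $\Psi_0=\lim_n\E[\Psi^n(0)]$ is positive definite, and $\E[\Psi_1(0)G(0)]=t_0\Psi_0$.
\end{lemma}
\begin{proof}
We have $(A^n)'=(a_+-a_-)\chi_n'\,\mathrm{Id}$, where $\chi_n$ increases from $0$ to $1$ on $[t_0-\frac1n,t_0+\frac1n]$. So $\Psi^n(0)$ is non-negative, bounded in $L^1$, and vanishes unless $|G(0)-t_0|\le1/n$. This gives $\Psi_0\ge0$ and the identity in the statement.

Suppose that $e\cdot\Psi_0e=0$, that is, $\E[\chi_n'(G)|\Phi^ne|^2]\to0$. Since $\E[\chi_n'(G)|\nabla G|^2]$ is bounded, the Cauchy--Schwarz inequality gives
\[
\E\big[|\nabla\chi_n(G)|\,|\Phi^ne|\big]\to0 .
\]
Therefore the curl of $\chi_n(G)\Phi^ne$ and the divergence of $\chi_n(G)a^n\Phi^ne$ both tend to $0$ in $L^1(\Omega\times B_R)$, for every $R$.

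By (\ref{approx}), and because $a=a_+\mathrm{Id}$ on $\{G>t_0\}$, the field $\mathbf 1_{\{G>t_0\}}\Phi e$ is then curl-free and divergence-free. Its components are thus harmonic. They vanish on the open set $\{G<t_0\}$, which is almost surely non-empty by ergodicity, so they vanish everywhere. The same argument with $1-\chi_n$ shows that $\mathbf 1_{\{G<t_0\}}\Phi e=0$. Hence $e=\E[\Phi e]=0$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We have $\bar v=\bar u$ and $\nabla\bar u\not\equiv0$. By Lemma \ref{lem:pos}, the integrable function $\varphi=\nabla\bar u\cdot\Psi_0\nabla\bar u$ satisfies $\int\varphi>0$.

In the monochromatic case, $\int Q\,d\mu=\E[\Psi_1(0)G(0)]=t_0\Psi_0$. If $\sigma^2=0$, almost all the line integrals in its definition vanish. Integrating them over $y$ and $\theta$ gives $t_0\int\varphi=0$, so $t_0=0$.

In the other case we use the first chaos. Choose $c>0$ such that $|\widehat\varphi|\ge c$ on $B_c$. By Proposition \ref{prop:red} with $q=0$,
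\[
\Var(Y_L)\ge L^\alpha\int|\widehat\varphi(L\xi)|^2\mu(d\xi)-o(1)\ge c^2L^\alpha\mu(B_{c/L})-o(1),
\]
and the right-hand side has a positive lower limit.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} S. Agmon and L. H\"ormander. Asymptotic properties of solutions of differential equations with simple characteristics. {\it J. Analyse Math.} 30 (1976).
\bibitem{AK} S. Armstrong and T. Kuusi. Elliptic homogenization from qualitative to quantitative. Preprint, 2022.
\bibitem{AKM} S. Armstrong, T. Kuusi and J.-C. Mourrat. {\it Quantitative Stochastic Homogenization and Large-Scale Regularity}. Springer, 2019.
\bibitem{AS} S. Armstrong and C. Smart. Quantitative stochastic homogenization of convex integral functionals. {\it Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).
\bibitem{AL} M. Avellaneda and F.-H. Lin. Compactness methods in the theory of homogenization. {\it Comm. Pure Appl. Math.} 40 (1987).
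\bibitem{Berk} N. F. Berk. Scattering properties of a model bicontinuous structure with a well defined length scale. {\it Phys. Rev. Lett.} 58 (1987).
\bibitem{Borell} C. Borell. The Brunn--Minkowski inequality in Gauss space. {\it Invent. Math.} 30 (1975).
\bibitem{Cahn} J. W. Cahn. Phase separation by spinodal decomposition in isotropic systems. {\it J. Chem. Phys.} 42 (1965).
\bibitem{Dong} H. Dong. Gradient estimates for parabolic and elliptic systems from linear laminates. {\it Arch. Ration. Mech. Anal.} 205 (2012).
\bibitem{DFG} M. Duerinckx, J. Fischer and A. Gloria. Scaling limit of the homogenization commutator for Gaussian coefficient fields. {\it Ann. Appl. Probab.} 32 (2022).
\bibitem{DGO} M. Duerinckx, A. Gloria and F. Otto. The structure of fluctuations in stochastic homogenization. {\it Comm. Math. Phys.} 377 (2020).
\bibitem{FO} J. Fischer and F. Otto. Sublinear growth of the corrector in stochastic homogenization: optimal stochastic estimates for slowly decaying correlations. {\it Stoch. Partial Differ. Equ. Anal. Comput.} 5 (2017).
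\bibitem{Gass} L. Gass. Spectral criteria for the asymptotics of local functionals of Gaussian fields and their application to nodal volumes. Preprint, 2025.
\bibitem{GPS} L. Gass, G. Peccati and M. Stecconi. Scars in random waves and the FGF 1/2 universality class. arXiv:2606.07842.
\bibitem{GT} D. Gilbarg and N. Trudinger. {\it Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
\bibitem{GNO1} A. Gloria, S. Neukamm and F. Otto. A regularity theory for random elliptic operators. {\it Milan J. Math.} 88 (2020).
\bibitem{GNO2} A. Gloria, S. Neukamm and F. Otto. Quantitative estimates in stochastic homogenization for correlated coefficient fields. {\it Anal. PDE} 14 (2021).
\bibitem{GO} A. Gloria and F. Otto. An optimal variance estimate in stochastic homogenization of discrete elliptic equations. {\it Ann. Probab.} 39 (2011).
\bibitem{GB} Y. Gu and G. Bal. Random homogenization and convergence to integrals with respect to the Rosenblatt process. {\it J. Differential Equations} 253 (2012).
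\bibitem{GM} Y. Gu and J.-C. Mourrat. Scaling limit of fluctuations in stochastic homogenization. {\it Multiscale Model. Simul.} 14 (2016).
\bibitem{JKO} V. Jikov, S. Kozlov and O. Oleinik. {\it Homogenization of Differential Operators and Integral Functionals}. Springer, 1994.
\bibitem{MN} L. Maini and I. Nourdin. Spectral central limit theorem for additive functionals of isotropic and stationary Gaussian fields. {\it Ann. Probab.} 52 (2024).
\bibitem{MM} M. McAuley and S. Muirhead. Limit theorems for the number of sign and level-set clusters of the Gaussian free field. Preprint, 2025.
\bibitem{Meyers} N. G. Meyers. An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. {\it Ann. Scuola Norm. Sup. Pisa} 17 (1963).
\bibitem{NS} A. Naddaf and T. Spencer. Estimates on the variance of some homogenization problems. Preprint, 1998.
\bibitem{NP} I. Nourdin and G. Peccati. {\it Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.
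\bibitem{RT} A. P. Roberts and M. Teubner. Transport properties of heterogeneous materials derived from Gaussian random fields: bounds and simulation. {\it Phys. Rev. E} 51 (1995).
\bibitem{Ros} R. Rossignol. Noise-stability and central limit theorems for effective resistance of random electric networks. {\it Ann. Probab.} 44 (2016).
\bibitem{Str} R. Strichartz. Fourier asymptotics of fractal measures. {\it J. Funct. Anal.} 89 (1990).
\end{thebibliography}

\end{document}
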